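\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\def\dto{(ET)$_4$\-[Ni(dto)$_2$]}
\def\cm{cm$^{-1}$}
\def\bk{{\bf k}}
\def\bv{{\bf v}}
\def\mo{m_{\rm opt}}
\def\Tr{{\rm Tr}}

\begin{document}
\title{Lower bound on the Drude weight of a Fermi liquid and the narrow Drude
peak of the organic metal (BEDT-TTF)$_4$[Ni(dto)$_2$]}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak Drude peak in a metal with a large Fermi surface is usually ascribed to
heavy quasiparticles, although backflow can produce it as well. Within Landau
theory we derive how much weight backflow can remove. If the Landau function of
a two-dimensional metal has $r\geq2$ channels, the Drude mass is at most $r$
times the de Haas-van Alphen mass. This holds for every shape of the Fermi
surface, and the factor $r$ is optimal. With any number of channels and in any
dimension $d\geq2$, the Drude weight can vanish on a finite Fermi surface only
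if the mass or the range of the scattering amplitude diverges. For
(BEDT-TTF)$_4$[Ni(dto)$_2$] the published spectra require a mass enhancement of
at least about $35/r$, and of at least about 35 if the vertex is local.
\end{abstract}
\maketitle

Many correlated metals have the Fermi surface predicted by band theory but only
a fraction of the predicted Drude weight. In the Brinkman-Rice picture of the
Mott transition, and in dynamical mean-field theory, the weight is lost because
the quasiparticle mass diverges \cite{Brinkman70,Georges96}. At a continuous
transition into a spin liquid, on the other hand, it vanishes as a power while
the mass grows only logarithmically \cite{Senthil08,Ioffe89}. Both are possible
because the quasiparticle current contains a backflow term. Stability keeps the
resulting weight positive and the optical sum rule limits it from above
\cite{Okabe98}. Further constraints on the Landau parameters follow from
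conservation laws \cite{Kiselev17} and from relativistic causality
\cite{Delacretaz25}, but to our knowledge none of them says how small the Drude
weight of a lattice metal can be.

The question is particularly acute in the layered salts of BEDT-TTF (ET). In
\dto, Haas {\it et al.}\ \cite{Haas00} found a gap-like feature near 200~\cm\
and a Drude peak with only 2\% and 4\% of the spectral weight along $a$ and $b$,
although quantum oscillations show the full Fermi surface \cite{Schiller00}.
They inferred that the metal is close to a Mott transition and that its mass
must be enhanced. They gave no value for the enhancement and left the small
energy of the feature unexplained. Later studies of related salts relied on
particular models of charge order \cite{Dressel03} or on a local self-energy
\cite{Merino08}. We ask two questions that do not depend on a model: which mass
does a given Drude weight imply, and what must happen if the mass is smaller
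than that? Here we answer both by inequalities which include the backflow.

We consider one layer of a clean, paramagnetic, time-reversal invariant Fermi
liquid at $T=0$ and set $\hbar=1$. The Fermi surface consists of finitely many
regular curves on which the quasiparticle velocity $\bv$ does not vanish. We
parametrize it by $d\tau=|d\bk|/|\bv|$, so that along a cyclotron orbit
$d\bk/d\tau$ equals $\bv$ rotated by $90^\circ$. A closed orbit of area $S$ has
the de Haas-van Alphen (dHvA) frequency ${\cal F}=S/2\pi e$ and the carrier
density $n=S/2\pi^2$. Its mass $m=\oint d\tau/2\pi$ is the one obtained from the
temperature dependence of the oscillations \cite{Luttinger61,Merino00}. The
orbit need not cover the whole Fermi surface, and it may be a magnetic breakdown
orbit which uses no arc twice \cite{remark1}. For real functions on the whole
Fermi surface we write $\langle u,w\rangle=\int uw\,d\tau/2\pi m$. The
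spin-symmetric and spin-antisymmetric Landau functions, multiplied by $m/\pi$,
are the kernels of symmetric operators $F^s$ and $F^a$ for this measure.

Three standard statements of Landau theory are our only input. First, the
coherent conductivity is $\sigma_{ij}=iD_{ij}/(\omega+i0)$ with
\cite{Okabe98}
\begin{equation}
D_{ij}=\frac{e^2m}{\pi}\,\langle v_i,(1+F^s)v_j\rangle .
\label{eq:D}
\end{equation}
Second, stability against deformations of the Fermi surface requires
\cite{Pomeranchuk58}
\begin{equation}
G^{s,a}=(1+F^{s,a})^{-1}>0 .
\label{eq:G}
\end{equation}
Third, the static forward-scattering amplitudes are $1-G^{s,a}$. Their sum $A$
is the amplitude for equal spins. We take its kernel to be continuous, and the
Pauli principle then gives the Landau sum rule
\cite{Landau58,Mermin67,remark2}
\begin{equation}
A=2-G^s-G^a,\qquad A(\bk,\bk)=0 .
\label{eq:A}
\end{equation}

We measure the Drude weight by the mass $m_D=ne^2/\sqrt{\det D}$. The Landau
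function is said to have $r$ channels if the ranges of $F^s$ and $F^a$ lie in a
common $r$-dimensional space $V$ of continuous functions. For instance, angular
harmonics with $|l|\leq L$ give $r=2L+1$. Our first result is that, for every
shape of the Fermi surface and every interaction strength,
\begin{equation}
m_D\leq r\,m\qquad(r\geq2).
\label{eq:main}
\end{equation}
If there is no backflow, $F^s\bv=0$, the bound improves to
\begin{equation}
m_D\leq m .
\label{eq:local}
\end{equation}
This case includes every Hubbard model with a local irreducible vertex, as in
dynamical mean-field theory \cite{Georges96}. The Landau function then depends
on $\bk$ only through the weights of the Bloch state on the sites of the cell.
These are even in $\bk$, whereas $\bv$ is odd.

The derivation starts from a geometric fact. Any closed plane curve
$\kappa(\tau)$ with period $2\pi m$ and signed area $S_\kappa$ obeys
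\begin{equation}
\Big[\det\oint\dot\kappa_i\dot\kappa_j\,d\tau\Big]^{1/2}\geq|S_\kappa|/m .
\label{eq:iso}
\end{equation}
If the matrix is singular, the curve lies on a line and $S_\kappa=0$. Otherwise
a linear map of unit determinant, which changes neither side, makes the matrix
proportional to the identity. The left side is then half its trace. We follow
Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz01} and expand
$\kappa_x+i\kappa_y=\sum_lc_le^{il\tau/m}$. The left side becomes
$(\pi/m)\sum_ll^2|c_l|^2$, while $S_\kappa=\pi\sum_ll|c_l|^2$. Since
$l^2\geq|l|$, Eq.~(\ref{eq:iso}) follows.

Now let $\Pi$ be an orthogonal projector such that ${\bf w}=\Pi\bv$ vanishes off
the orbit and, on the orbit, is the rotated velocity of a closed curve $\kappa$
with $S_\kappa\neq0$. Let $u_1,u_2$ be an orthonormal basis of the span of
$w_x,w_y$, and define the $2\times2$ matrices
\[
g_{\mu\nu}=\langle u_\mu,G^su_\nu\rangle,\quad
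C_{\mu i}=\langle u_\mu,v_i\rangle=\langle u_\mu,w_i\rangle .
\]
By Eq.~(\ref{eq:G}), any two functions $y,u$ satisfy
\[
\langle y,(1+F^s)y\rangle\geq2\langle y,u\rangle-\langle u,G^su\rangle .
\]
We take for $y$ an arbitrary component of $\bv$ and maximize over $u$ in the
span of $u_1,u_2$. This step, which is of the Mazur type \cite{Mazur69}, gives
the matrix inequality $D\geq(e^2m/\pi)\,C^Tg^{-1}C$. Because
$(C^TC)_{ij}=\langle w_i,w_j\rangle$, Eq.~(\ref{eq:iso}) implies
$|\det C|\geq|S_\kappa|/2\pi m^2$. Taking determinants, we arrive at
\begin{equation}
\frac{m_D}{m}\leq\frac{S}{|S_\kappa|}\sqrt{\det g}\,.
\label{eq:master}
\end{equation}

Let $\Pi$ first be the restriction to the orbit, so that $|S_\kappa|=S$. Without
backflow $D$ has the same value as for $F^s=0$, where $g$ is the unit matrix.
This proves Eq.~(\ref{eq:local}). With $r$ channels, $G^s$ and $G^a$ map $V$ to
itself and equal one on its orthogonal complement. Equation~(\ref{eq:A}) then
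fixes their total trace on $V$:
\begin{equation}
\Tr_VG^s+\Tr_VG^a=2r-\int A(\bk,\bk)\frac{d\tau}{2\pi m}=2r .
\label{eq:trace}
\end{equation}
All eigenvalues are positive, so those of $G^s$ on $V$ add up to less than $2r$.
By the min-max principle, $\det g$ is at most the product of the two largest
eigenvalues of $G^s$. This product is below $r^2$ if both belong to $V$, below
$2r$ if one does, and equal to one if neither does. For $r\geq2$ we therefore
have $\det g\leq r^2$, which proves Eq.~(\ref{eq:main}). The isotropic
one-channel case of Eq.~(\ref{eq:trace}) is due to Engelbrecht and Bedell
\cite{Engelbrecht95}, who used it to exclude ferromagnetism in a local Fermi
liquid.

The factor $r$ cannot be lowered. On a circular Fermi surface, choose a set of
$r$ harmonics which contains $l=\pm1$ and is symmetric under $l\to-l$. For
$0<\epsilon<1$ put
\begin{equation}
G^s_{\pm1}=r-(r-1)\epsilon ,
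\label{eq:example}
\end{equation}
and set the other $2r-2$ eigenvalues $G^{s,a}_l$ in this set equal to
$\epsilon$. The eigenvalues are positive and add up to $2r$, so
Eqs.~(\ref{eq:G}) and (\ref{eq:A}) hold. Equation~(\ref{eq:D}) gives
$m_D/m=G^s_1$, which takes every value between 1 and $r$.

A real Landau function has infinitely many harmonics, so we now drop the
restriction on their number. Cut the orbit into $M$ arcs in any way, and let
$S_M>0$ be the area of the polygon through the cuts. Arc $j$ takes a fraction
$\mu_j$ of the period. Let $A_j$ be the average of $A(\bk,\bk')$ with both
momenta on that arc, and put $\bar A=\sum_j\mu_jA_j$. Our second result is
\begin{equation}
\frac{m_D}{m}\leq\frac{S}{S_M}\Big[M-\frac{\bar A+K+R_W}{2}\Big] .
\label{eq:arcs}
\end{equation}
Here $K=\langle1,G^s1\rangle$ and $R_W=\langle1,G^a1\rangle$ are positive, with
1 the function equal to unity on the orbit and zero elsewhere. If the orbit
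covers the Fermi surface, $K$ is the compressibility in units of the density of
states and $R_W$ is the Wilson ratio.

To prove this, let $\Pi$ project onto the functions that are constant on each
arc and vanish off the orbit. The integral of $\bv$ over an arc is its rotated
chord, so $\kappa$ is the polygon. In the orthonormal basis of arc indicators
the diagonal elements of $A$ are $\mu_jA_j$. Hence
$\Tr\,\Pi(G^s+G^a)\Pi=2M-\bar A$. The polygon closes, which makes $u_1$ and
$u_2$ orthogonal to 1. Extending these three functions to an orthonormal basis
of the range of $\Pi$ and using positivity, we obtain
\[
\Tr\,g+K+R_W\leq2M-\bar A .
\]
With $\sqrt{\det g}\leq\frac12\Tr\,g$, Eq.~(\ref{eq:master}) yields
Eq.~(\ref{eq:arcs}).

Thus a ratio $m_D/m$ well above $M$ needs a strong attraction between equal
spins on the same arc, although $A$ vanishes when the momenta coincide. The
Pauli hole in $A$ must be narrow. To make this precise in any dimension $d\geq2$,
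we normalize the measure on the whole Fermi surface to one. The kernels then
carry the total density of states $N^*$ in place of $m/\pi$, and the operators
are unchanged. Let $\|A\|$ be the operator norm. We define $1/\xi$ as the largest
distance along the Fermi surface within which $|A(\bk,\bk')|\leq\|A\|/2$. The
range $\xi$ is finite by Eq.~(\ref{eq:A}) and continuity. It depends on the
shape of $A$ but not on its magnitude. If the Fermi surface is divided into
$M_\xi$ patches of diameter at most $1/\xi$, our third result is
\begin{equation}
1+F^{s,a}\geq\frac{1}{4M_\xi},\qquad D\geq\frac{D^0}{4M_\xi},
\label{eq:norm}
\end{equation}
where $D^0$ is the Drude tensor with the backflow term omitted.

For the proof put $H=G^s+G^a=2-A>0$, and split any function $u$ into its parts
$u_j$ on the patches, whose measures are $\mu_j$. On one patch
$\langle u_j,Hu_j\rangle\leq h_j\|u_j\|^2$ with $h_j=2+\mu_j\|A\|/2$. The
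triangle inequality for the norm defined by $H$, followed by the Schwarz
inequality, gives
\[
\langle u,Hu\rangle\leq\Big(\sum_j\sqrt{h_j}\,\|u_j\|\Big)^2
\leq\|u\|^2\sum_jh_j .
\]
Hence $\|H\|\leq2M_\xi+\|A\|/2$. The spectrum of $A$ lies between $2-\|H\|$ and
2, so either $\|H\|<2$ or $\|A\|\leq\|H\|$. In both cases $\|H\|\leq4M_\xi$.
Since $0<G^{s,a}\leq H$, Eq.~(\ref{eq:norm}) follows.

Equation~(\ref{eq:norm}) restricts any transition which the Fermi surface
survives. Let $P$ be the size of that surface (its length if $d=2$) and $\bar v$
the mean of $|\bv|$ over it. Then $\Tr D^0=2e^2P\bar v/(2\pi)^d$, and the Schwarz
inequality gives $\bar v\geq2P/(2\pi)^dN^*$. For a regular surface and large
$\xi$ one can choose $M_\xi\leq cP\xi^{d-1}$ with a geometric constant $c$.
Therefore
\begin{equation}
\Tr D\geq\frac{e^2\,\bar v}{2c\,(2\pi)^d\,\xi^{d-1}}
\geq\frac{e^2P}{c\,(2\pi)^{2d}N^*\xi^{d-1}} .
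\label{eq:length}
\end{equation}
If $\xi$ stays bounded, so does $M_\xi$, and $D$ can vanish only through a
divergence of $N^*$. Suppose that $\Tr D\sim\delta^s$, $N^*\sim\delta^{-y}$ and
$\xi\sim\delta^{-\nu}$ with $\nu\geq0$ at a distance $\delta$ from the
transition. The exponents must then satisfy
\begin{equation}
s\leq y+(d-1)\nu .
\label{eq:exp}
\end{equation}
The Brinkman-Rice transition has $s=y$ and needs no diverging length. The
two-dimensional transition of Ref.~\cite{Senthil08} has $s=\nu$ and $y=0$ up to
logarithms, if its correlation length is identified with $\xi$. These scenarios
are the two extreme ways of saturating Eq.~(\ref{eq:exp}).

In two dimensions the power of $\xi$ is optimal. Take the example
(\ref{eq:example}) with the harmonics $|l|\leq L$, $L\geq2$. It has
$A_{\pm1}=-(r-2)(1-\epsilon)$, and $A_l=2(1-\epsilon)$ for the other $l$ in the
set, so that $\sum_l|A_l|=4\|A\|$. At a relative angle $\theta$,
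\[
|A(\theta)|=\Big|\sum_lA_l(\cos l\theta-1)\Big|\leq2L^2\theta^2\|A\| .
\]
Consequently $k_F\xi\leq2L$, while $m_D/m\to2L+1$ as $\epsilon\to0$.

We now turn to \dto. Its dHvA frequencies are ${\cal F}_\alpha=634$~T and
${\cal F}_\beta=4245$~T \cite{Schiller00}. The breakdown orbit $\beta$ runs over
the whole Fermi surface and encloses two holes per cell. With $n$ the density of
these holes, we define the optical mass $\mo=ne^2/\sqrt{W_aW_b}$ from the total
spectral weights $W_{a,b}$, expressed in the units of $D$. The reported fractions
\cite{Haas00} are $D_{aa}=0.02\,W_a$ and $D_{bb}=0.04\,W_b$. From
$\det D\leq D_{aa}D_{bb}$ \cite{remark3} we find $m_D\geq35\,\mo$, and
Eq.~(\ref{eq:main}) becomes
\begin{equation}
\frac{m_\beta}{\mo}\geq\frac{35}{r} .
\label{eq:data}
\end{equation}
For the small pocket the corresponding bound is $m_\alpha/\mo\geq5.2/r$. With a
local vertex both hold with $r$ replaced by one. The fitted masses of
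Ref.~\cite{Schiller00} were not available to us, so we discuss the alternatives
as conditions on $m_\beta$.

If mass enhancement alone is responsible, then $m_\beta\geq35\,\mo$, however
anisotropic the bands are. The cell area $2\pi/e{\cal F}_\beta=97$~\AA$^2$
corresponds to $4.1\,m_\beta/m_e$ states per eV and formula unit. The specific
heat coefficient would thus be at least $0.33\,(\mo/m_e)$~J/(mol\,K$^2$). The
low-temperature spin susceptibility of about $2.1\times10^{-4}$~emu/mol
\cite{Haas00} gives $R_W\approx1.6\,m_e/m_\beta$, which would be below
$0.05\,m_e/\mo$. The cyclotron masses of layered organic metals typically lie
between 1 and $7\,m_e$ \cite{Merino00}. If $m_\beta$ is in this range and
$\mo\geq m_e$, a local theory misses the data by a factor of five or more.

Conversely, the Drude fraction alone does not prove that the mass is enhanced.
The example (\ref{eq:example}) reaches $m_D=35\,m$ as soon as $r>35$. The
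interaction must then be long ranged: even $m_\beta=2\,\mo$ needs angular
harmonics up to at least $L=9$. Equation~(\ref{eq:arcs}) gives a statement free
of any truncation. Every convex orbit has an inscribed 12-gon with
$S_{12}/S\geq3/\pi$ \cite{Sas39}. If $\beta$ is convex, the mean amplitude within
these twelve arcs obeys $\bar A\leq24-66\,\mo/m_\beta$. For an unenhanced mass
this is $\bar A\leq-42$.

Both alternatives contain a small energy. In two dimensions the first inequality
in Eq.~(\ref{eq:length}) bounds $\bar v/\xi$ by a constant times the Drude
weight, with no reference to the mass. The sharp constant is available for a
circular Fermi surface with harmonics up to $L\geq1$, that is, with impact
parameters up to $R=(L+\frac12)/k_F$. Using $k_F^2=2e{\cal F}$ and
Eq.~(\ref{eq:main}), we get
\begin{equation}
\frac{v_F}{R}=\frac{2k_F^2}{rm}\leq\frac{4e{\cal F}}{m_D} .
\label{eq:energy}
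\end{equation}
For the $\beta$ orbit the right side is at most about $450\,(m_e/\mo)$~\cm,
whatever the value of $m_\beta$. This is one ninth of the Fermi energy
$e{\cal F}_\beta/\mo$, and of the order of the observed 200~\cm. A scale far below
the bandwidth is therefore a consequence of the weak Drude peak. We have not
shown that the absorption peaks at this scale, since the incoherent conductivity
lies outside Landau theory.

The limits of the argument should be kept in mind. The inequalities are exact
within Landau theory \cite{remark4}, but they do not establish that a given
Hamiltonian has a Fermi-liquid ground state. Their application assumes that
optics and quantum oscillations probe the same homogeneous two-dimensional
liquid. It also assumes that the narrow mode, which was obtained from data above
20~\cm, contains all of the coherent weight. If part of that weight was missed,
the number 35 decreases in proportion.

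In conclusion, stability and the Pauli principle limit the Drude weight that
backflow can remove from a Fermi liquid. With $r$ Landau channels the Drude mass
exceeds the dHvA mass by at most the factor $r$, and this factor is optimal. In
general the weight vanishes only together with a divergence of the mass or of the
range of the scattering amplitude. For \dto\ this replaces the qualitative
inference of an enhanced mass by the bound (\ref{eq:data}), which can be tested
directly by the dHvA mass or the specific heat.

\begin{thebibliography}{99}
\bibitem{remark1} The arcs of a breakdown orbit are translated so that they join
head to tail. For an orbit over the whole Fermi surface the resulting curve
closes exactly, because $\int\bv\,d\tau=0$. Its area differs from the measured
one by a relative amount of the order of the gap in momentum space divided by
$k_F$, which we neglect. The bound on $m_\alpha$ does not involve this
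approximation.
\bibitem{remark3} If the two polarizations enclose an angle $\phi\neq90^\circ$,
then $\det D\leq D_{aa}D_{bb}/\sin^2\phi$, and $\mo$ is to be replaced by
$\mo\sin\phi$ throughout. The fractions are quoted to one digit. Their upper
rounding limits would give 30 in place of 35.
\bibitem{remark4} Long-range Coulomb forces add to the kernel of $F^s$ a positive
constant which is sent to infinity. This leaves $D$ unchanged, since
$\int\bv\,d\tau=0$. The operator $G^s$ becomes positive semidefinite, which is
all that the proofs need. The constant function then counts as one channel, and
$A$ is the screened amplitude.
\end{thebibliography}

\end{document}
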